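\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\title{Optimal Hard Distributions at Every Bias and Every Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
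\maketitle

\begin{abstract}
Ben-David and Blais (2020) strengthened Yao's minimax principle by finding, for each Boolean-valued function, one distribution that is hard at every bias $\gamma$. Their bounds lose polylogarithmic factors for quantum query and communication complexity, approximate degree, approximate logrank, and circuits. We remove all of these losses.

We also extend their theorem in two ways, even for randomized query complexity. First, the distribution can be made tight at any prescribed bias $\delta\le 1/3$, while retaining a $(\gamma/\delta)^2$ fraction of its hardness at each smaller bias $\gamma$. In the quantum and polynomial models the fraction is $\gamma/\delta$. Second, for $\delta=1/3$ it can also be made tight at every error $\epsilon\le 1/3$ simultaneously. For randomized and quantum query complexity and approximate degree we prove a converse: up to a constant factor in cost, mixtures of these distributions achieve everything that the worst-case complexities of a function can guarantee.

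The main tool amplifies a weighted sum of algorithms of different costs, with constant overhead and no additive error.
\end{abstract}

\section{Introduction}

Yao's minimax principle~\cite{Yao77} turns worst-case hardness into hardness against a distribution. Fix a model of computation and a non-constant function $f\colon X\to\{\pm1\}$ on a finite set. Let $\M_\epsilon(f)$ be the least cost of computing $f$ with error at most $\epsilon$ on every input. Let $\M^\mu_\epsilon(f)$ be the least cost when the error is averaged over a distribution $\mu$. Write $\M(f)=\M_{1/3}(f)$, and let $\dot\gamma=(1-\gamma)/2$ be the error corresponding to bias $\gamma$. The principle supplies, for each $\epsilon$, a distribution with $\M^\mu_\epsilon(f)=\M_\epsilon(f)$.

Ben-David and Blais~\cite{BB20} asked how much one distribution can do for all error levels together. They observed that it cannot in general be tight at all of them. They then proved that for randomized query and communication complexity some $\mu$ satisfies
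\begin{equation}\label{eq:BB}
\M^\mu_{\dot\gamma}(f)=\Omega\big(\gamma^\alpha\,\M(f)\big)\qquad\text{for all }\gamma\in(0,1],
\end{equation}
with $\alpha=2$. For circuits ($\alpha=2$), and for quantum algorithms, polynomials and logrank ($\alpha=1$), they proved \eqref{eq:BB} up to a factor polylogarithmic in $\M(f)$. Such distributions matter in composition and direct sum arguments, where a distribution that is easy at small bias can be exploited~\cite{Sha03}.

\begin{question}\label{q:logs}
Does \eqref{eq:BB} hold in all of these models with no logarithmic loss?
\end{question}

The bound \eqref{eq:BB} uses only the number $\M(f)$. It certifies nothing beyond $\M(f)$ at small error, and it can be far below $\M_{\dot\gamma}(f)$ at small bias. This suggests a broader question.

\begin{question}\label{q:all}
Given $\M_\epsilon(f)$ for every $\epsilon\in(0,1/2)$, exactly which trade-offs between cost and bias is a single distribution guaranteed to enforce?
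\end{question}

We answer Question~\ref{q:logs} affirmatively. We settle Question~\ref{q:all} for randomized query complexity, quantum query complexity and approximate degree.

\subsection{Main tools}

\paragraph{Amplification of weighted sums.}
If no distribution is hard at all costs up to $S$, duality gives a weighted sum $s=c+\sum_i p_ia_i$ whose sign is $f$. Here $a_i(x)$ is the expected output of an algorithm of cost $t_i\le S$, and $\sum_i p_i(t_i/S)^{1/\alpha}\le1$. We show that if $|s|\ge\delta$ everywhere, where $\delta\le1/3$, then one algorithm of cost $O(S)$ has bias $\delta$ (Theorem~\ref{thm:amp}).

Estimating the terms separately loses logarithmic factors when $\alpha=1$. Any additive error is also a problem, since $\delta$ may be arbitrarily small. We avoid both by building an approximation $E_\tau$ to $e^{i\tau s}$ as a product over the terms. With $H=\int_0^1E_\tau\,d\tau$, a differential equation for $E_\tau$ shows that $s|H|^2/6$ is \emph{exactly} the expected output of an algorithm of cost $O(S)$. This quantity never has the wrong sign.

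\paragraph{Reflections with constant amortized communication.}
For quantum protocols, the construction needs many reflections about a state shared by the players. We implement them with $O(1)$ qubits each on average and exponentially small total error. We then cancel that error exactly (Proposition~\ref{prop:qcc}).

\subsection{Main results}

The next two theorems hold for partial functions, with universal constants, in these models.
\begin{center}
\begin{tabular}{ll}
$\alpha=2$: & randomized query complexity, public-coin communication, circuit size;\\[2pt]
$\alpha=1$: & quantum query complexity, approximate degree, log of the approximate $\gamma_2$ norm,\\
& quantum communication with shared randomness (with or without entanglement).
\end{tabular}
\end{center}

\begin{theorem}[Tight at a prescribed bias]\label{thm:anchor}
For every $f$ and every $\delta\in(0,1/3]$ there is a distribution $\mu$ such that for all $\gamma\in(0,1]$,
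\[
\M^\mu_{\dot\gamma}(f)=\Omega\big(\min\{1,\gamma/\delta\}^\alpha\cdot\M_{\dot\delta}(f)\big).
\]
\end{theorem}

The case $\gamma=\delta$ is Yao's principle up to a constant. The case $\delta=1/3$ is \eqref{eq:BB}. Corollary~\ref{cor:rank} and Proposition~\ref{prop:depth} remove the logarithms in the remaining models of~\cite{BB20}, namely logrank and circuits of bounded depth.

\begin{theorem}[Tight at every small error]\label{thm:error}
For every $f$ there is a single distribution $\mu$ such that
\begin{align*}
\M^\mu_{\dot\gamma}(f)&=\Omega\big(\gamma^\alpha\,\M(f)\big)&&\text{for all }\gamma\in(0,1],\\
\M^\mu_\epsilon(f)&=\Theta\big(\M_\epsilon(f)\big)&&\text{for all }\epsilon\in(0,1/3].
\end{align*}
\end{theorem}

To state the converse, let $\beta_f(t)$ be the best worst-case bias at cost $t$, and let $\beta_f^\mu(t)$ be the best bias against $\mu$. Put $M=\M(f)$. For integers $1\le S\le M$ define
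\[
\Lambda_S(t)=\begin{cases}\beta_f(S-1)\,(t/S)^{1/\alpha}&t<S,\\ 1&t\ge S,\end{cases}
\qquad
\Lambda_*(t)=\begin{cases}\frac13(t/M)^{1/\alpha}&t<M,\\ \beta_f(t)&t\ge M.\end{cases}
\]
These are the trade-offs enforced by the two theorems. Let $\mathcal L_f$ be the convex hull of $\Lambda_1,\dots,\Lambda_M,\Lambda_*$.

\begin{theorem}[Characterization]\label{thm:char}
For randomized query complexity, quantum query complexity and approximate degree over finite alphabets, there is a universal constant $C$ such that the following hold for every $f$.
\begin{enumerate}
\item[(a)] For every $\Lambda\in\mathcal L_f$ there is a distribution $\mu$ with $\beta^\mu_f(t)\le\Lambda(Ct)$ for all $t$.
\item[(b)] There is a partial function $g$, with $\M_\epsilon(g)=\Theta(\M_\epsilon(f))$ uniformly in $\epsilon\in(0,1/2)$, such that for every distribution $\nu$ some $\Lambda\in\mathcal L_f$ satisfies $\beta_g^\nu(Ct)\ge\Lambda(t)$ for all $t$.
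\end{enumerate}
\end{theorem}

\subsection{Related work}

The plan of combining minimax with amplification, and the grouping of algorithms by dyadic cost, come from~\cite{BB20}. Our function $g$ develops their example that combines parity with majority. Bassilakis et al.~\cite{BDG+20} independently constructed strong hard distributions for randomized query complexity. Ben-David, Blais, G\"o\"os and Maystre~\cite{BBGM22} showed that at small bias, \emph{expected} query cost is not always captured by a single distribution.

Ben-David and Ebtehaj~\cite{BE26} recently introduced a Shaltiel-free adversary bound. For quantum query complexity, \eqref{eq:BB} can also be derived from their characterization of that bound together with amplitude estimation, so we do not claim this special case as new. The adversary method is specific to quantum queries.

Several ingredients have well-known precedents. The classical allocation in Lemma~\ref{lem:split} is that of multilevel Monte Carlo~\cite{Gil08}. Truncated Taylor series and the conversion of probabilities into phases are standard in quantum algorithms~\cite{BCC+15,GAW19}. Expanders were used to test entanglement in~\cite{AHL+14}, and that test was used to remove a logarithm from distributed amplitude amplification in~\cite{CCH+20}. Our amortized reflection is an instance of the transducer idea of Belovs, Jeffery and Yolcu~\cite{BJY24}; reflection transducers for quantum walks appear in~\cite{ARZ26,CAG26}. We analyze it directly through first-return amplitudes~\cite{GVWW13}, because we need exponentially small error.

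\subsection{Organization}

Section~\ref{sec:models} isolates two properties of a model. Section~\ref{sec:amp} derives the amplification theorem from them, and Section~\ref{sec:hard} proves Theorems~\ref{thm:anchor} and~\ref{thm:error}. Sections~\ref{sec:query}--\ref{sec:circuits} verify the two properties in each model. Section~\ref{sec:opt} proves Theorem~\ref{thm:char}.

\subsection{Further remarks and open problems}

For randomized queries and communication, \cite{BB20} also give a distribution against which the score of any forecasting algorithm is $O(\text{expected cost}/\M(f))$. Our theorems concern worst-case cost and do not replace that statement. In fact, that guarantee is incompatible with tightness at small error.

To see this, let one input bit choose between parity on $n$ bits and a gap majority problem on a very long string. Choose the gap so that error $\epsilon\in[1/n,1/3]$ costs $\Theta(n\log(1/\epsilon)/\sqrt{\log n})$ queries on the second branch. Suppose $\mu$ gives that branch weight $w$. Solving it alone earns score $\Omega(w)$ at expected cost $1+O(wn/\sqrt{\log n})$, so the forecasting guarantee forces $w=O(1/n)$. At error $n^{-1/2}$, the cost against $\mu$ is then at most $n+1$, whereas the worst-case cost is $\Omega(n\sqrt{\log n})$.

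We leave two problems open. Can the first bound of Theorem~\ref{thm:error} be made to hold for expected query cost? Does Theorem~\ref{thm:char}(b) hold for communication complexity?

\section{Models and the minimax lemma}\label{sec:models}

We identify an algorithm with its expected $\pm1$ output $a\colon X\to[-1,1]$. Its bias at $x$ is $f(x)a(x)$ and its error is $(1-f(x)a(x))/2$. Operations on functions are pointwise. Put
\[
\maj(a_1,a_2,a_3)=(a_1+a_2+a_3-a_1a_2a_3)/2.
\]
This is the expected majority of three independent signs, so its error is at most the sum of the errors of any two arguments.

\begin{definition}
A \emph{model of exponent $\alpha\in\{1,2\}$} is a chain $\A_0\subseteq\A_1\subseteq\cdots$ of convex subsets of $[-1,1]^X$, closed under negation, where $\A_0$ consists of all the constants in $[-1,1]$. Members of $\A_t$ are said to have cost $t$. We require the following for some integer $\kappa\ge1$.
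\begin{enumerate}
\item[(M)] If $a_j\in\A_{t_j}$ for $j=1,2,3$, then $\maj(a_1,a_2,a_3)\in\A_{\kappa(t_1+t_2+t_3)}$.
\item[(P)] Let $t_j,d_j\ge1$ and $a_j\in\A_{t_j}$ for $j=1,\dots,m$, where all $d_j=1$ if $\alpha=2$. Let $Q_j$ be a complex polynomial of degree at most $d_j$ with $|Q_j|\le1$ on $[-1,1]$. Then
\[
\tfrac12\re\textstyle\prod_jQ_j(a_j)\in\A_{\kappa\sum_jd_jt_j}.
\]
\end{enumerate}
\end{definition}

We assume that $f$ is non-constant and $\M(f)<\infty$. Implicit constants depend only on $\kappa$, and constants named $C,C_0,C_1,\dots$ are positive integers.

A \emph{round} replaces $a$ by $\maj(a,a,a)=(3a-a^3)/2$ and multiplies the cost by $3\kappa$. This map is odd and increasing on $[-1,1]$. It increases every value in $(0,1)$, and it multiplies values in $[0,1/3]$ by at least $13/9$. It also takes error $e$ to at most $3e^2$. The next lemma follows by iterating.

\begin{lemma}\label{lem:rounds}
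(a) For fixed $\theta>0$, constantly many rounds take bias $\theta$ to bias at least $0.9$.
(b) Constantly many rounds take any error $e\le1/3$ to error at most $e^2$.
(c) Error $0.05$ can be reduced to $\epsilon$ while multiplying the cost by $\operatorname{polylog}(1/\epsilon)=O(1/\epsilon)$.
\end{lemma}

\begin{definition}
For an integer $S\ge0$, let $\K_S$ be the set of finite sums $s=c+\sum_ip_ia_i$ with $c\in\mathbb R$, $p_i\ge0$, $a_i\in\A_{t_i}$, $1\le t_i\le S$, and $\sum_ip_i(t_i/S)^{1/\alpha}\le1$. In particular, $\K_0$ consists of the real constants.
\end{definition}

The set $\K_S$ is convex, contains $0$, and is closed under adding constants. It contains $(S/t)^{1/\alpha}a$ whenever $a\in\A_t$ and $1\le t\le S$. So if $\E_\mu[fs]\le\theta$ for all $s\in\K_S$, then
\begin{equation}\label{eq:dual}
\E_\mu[f]=0\qquad\text{and}\qquad \E_\mu[fa]\le\theta\,(t/S)^{1/\alpha}\quad\text{for }a\in\A_t,\ 1\le t\le S.
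\end{equation}

We use minimax in the following standard form.

\begin{lemma}\label{lem:minimax}
If a nonempty convex set $V\subseteq\mathbb R^X$ contains no everywhere positive function, then some distribution $\mu$ has $\E_\mu[v]\le0$ for all $v\in V$.
\end{lemma}
\begin{proof}
Separate $V$ from the open positive orthant. The separating functional is nonzero and bounded below on the orthant, so its coefficients are nonnegative and its infimum there is $0$. Normalize it.
\end{proof}

We also record a standard bound on coefficients.

\begin{lemma}\label{lem:coef}
Let $R$ be a complex polynomial in $m$ variables, of degree at most $D_j$ in the $j$th. The absolute values of its coefficients sum to at most $9^{\sum_jD_j}\max_{[-1,1]^m}|R|$.
\end{lemma}
\begin{proof}
Expand $R$ in products $\prod_jT_{k_j}(y_j)$ of Chebyshev polynomials. By orthogonality, each coefficient is at most $2^{|\{j:k_j>0\}|}\max|R|$ in modulus. The recurrence for $T_k$ bounds its absolute coefficient sum by $3^k$. Finally, $1+2\sum_{k=1}^D3^k\le9^D$.
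\end{proof}

\section{Amplification of weighted sums}\label{sec:amp}

\subsection{Allocating the budget}

\begin{lemma}\label{lem:split}
Every $s\in\K_S$ can be written as $s=c+\sum_jq_jb_j$, with $q_j>0$, $b_j\in\A_{t_j}$ and $t_j\ge1$, so that for some integers $d_j\ge1$ (all equal to $1$ if $\alpha=2$),
\[
\sum_jd_jt_j\le44S\qquad\text{and}\qquad\sum_j\frac{q_j^{d_j+1}}{d_j!}\le\frac1{10}.
\]
\end{lemma}
\begin{proof}
Assume $S\ge1$ and put $L=\lceil\log_2S\rceil$. Round each cost up to a power of two, and use convexity to merge terms of equal cost. This gives $s=c+\sum_{i=0}^Lp_ia_i$ with $a_i\in\A_{2^i}$ and $\sum_ip_i(2^i/S)^{1/\alpha}\le2$. Omit terms with $p_i=0$.

If $\alpha=2$, split term $i$ into $n_i=\lceil20p_i\sqrt{S/2^i}\,\rceil$ equal parts. Then
\[
\sum_in_i2^i\le40S+2^{L+1}\le44S,\qquad
\sum_i\frac{p_i^2}{n_i}\le\frac1{20}\sum_ip_i\sqrt{2^i/S}\le\frac1{10}.
\]

If $\alpha=1$, keep the terms and set $d_i=\lceil6p_i\rceil+L-i+5$. Then $\sum_id_i2^i\le12S+14\cdot2^L\le40S$. Also $p_i^{d_i}/d_i!\le(ep_i/d_i)^{d_i}\le2^{-d_i}$. Since $p_i2^{-6p_i}\le1$, the second sum is at most $\sum_i2^{-(L-i+5)}\le1/16$.
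\end{proof}

\subsection{An algorithm that never has the wrong sign}

\begin{lemma}\label{lem:soft}
For every $s\in\K_S$ there is $\psi\in\A_{O(S)}$ such that $\psi\sgn s\ge0$ everywhere, and $\psi\sgn s\ge|s|/10$ wherever $|s|\le1$.
\end{lemma}
\begin{proof}
Let $\cP_T$ be the set of combinations $\sum_k\lambda_k\pi_k$, where $\lambda_k\in\mathbb C$, $\sum_k|\lambda_k|\le1$, and each $\pi_k$ is a possibly empty product as in (P) with $\sum_jd_jt_j\le T$. This set is convex and closed under conjugation. Moreover,
\[
\cP_T\,\cP_{T'}\subseteq\cP_{T+T'}\qquad\text{and}\qquad\tfrac12\re\cP_T\subseteq\A_{\kappa T}.
\]

Take the representation in Lemma~\ref{lem:split}. Put $T=\sum_jd_jt_j$, $\rho_j=q_j^{d_j+1}/d_j!$ and $\rho=\sum_j\rho_j\le1/10$. For $\tau\in[0,1]$ define
\[
P_j(y)=\sum_{k=0}^{d_j}\frac{(iy)^k}{k!},\qquad
E_\tau=e^{i\tau c}\prod_jP_j(\tau q_jb_j),\qquad
H=\int_0^1E_\tau\,d\tau.
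\]
By Taylor's theorem, $|P_j(y)-e^{iy}|\le\rho_j$ for $y\in[-q_j,q_j]$. Dividing the $j$th factor by $1+\rho_j$ shows that $E_\tau\in e^\rho\cP_T$. We also get $|E_\tau-e^{i\tau s}|\le e^\rho-1\le1/9$.

Since $P_j'(y)=iP_j(y)-i(iy)^{d_j}/d_j!$, the product rule gives
\[
sE_\tau=-i\,\frac{dE_\tau}{d\tau}+R_\tau,\qquad\text{where}\quad
R_\tau=e^{i\tau c}\sum_j(i\tau)^{d_j}\rho_j\,b_j^{d_j+1}\prod_{k\ne j}P_k(\tau q_kb_k).
\]
Regard $b_j^{d_j+1}$ as a product of factors of degree one. Then $R_\tau\in\rho e^\rho\cP_{2T}$. Integrating over $\tau$,
\[
sH=-i(E_1-1)+\int_0^1R_\tau\,d\tau.
\]
In finite dimensions, the average of a continuous curve lies in its convex hull. Hence $H\in e^\rho\cP_T$ and $sH\in(e^\rho+1+\rho e^\rho)\cP_{2T}$. The real function $s|H|^2=(sH)\overline H$ therefore lies in $3\cP_{3T}$, and
\[
\psi:=s|H|^2/6\in\A_{3\kappa T}.
\]
Clearly $\psi\sgn s\ge0$. Where $|s|\le1$ we have
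$|H|\ge|\int_0^1e^{i\tau s}d\tau|-1/9\ge2\sin(1/2)-1/9>0.84$,
so $|H|^2/6>1/10$.
\end{proof}

\subsection{Large values}

The function $\psi$ may be tiny where $|s|$ is large. There the expensive terms of $s$ do not affect its sign, so we can discard them and recurse.

\begin{lemma}\label{lem:hardsign}
There is a constant $C$ such that for every $s\in\K_S$, some $\sigma\in\A_{CS}$ has $\sigma\sgn s\ge0.9$ wherever $|s|\ge1$.
\end{lemma}
\begin{proof}
We use induction on $S$. If $S=0$, take the constant $\sgn s$. Otherwise put $B=6\kappa^2$ and $S'=\lfloor S/B\rfloor$. Obtain $s'$ from $s$ by deleting the terms with $t_i>S'$. Their weights sum to at most $B^{1/\alpha}$, so $|s-s'|\le B$. We have $s'/(2B)\in\K_{S'}$, because either $S'=0$ or $S'\ge S/(2B)$. By induction there is $\sigma'\in\A_{CS'}$ with $\sigma'\sgn s\ge0.9$ wherever $|s|\ge3B$.

Apply Lemma~\ref{lem:soft} to $s/(3B)$ and put $\theta=1/(60B)$. We get $\psi\sgn s\ge0$ everywhere, and $\psi\sgn s\ge2\theta$ where $1\le|s|\le3B$. Obtain $u$ from $(\psi-\theta)/2$ and $v$ from $(\psi+\theta)/2$ by applying enough rounds to take $\theta/2$ to at least $0.9$. Both have cost $C'S$, with $C'$ independent of $C$.

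Suppose $s(x)\ge1$. Then $v(x)\ge0.9$. Also $u(x)\ge0.9$ if $s(x)\le3B$, and $\sigma'(x)\ge0.9$ otherwise. So $\maj(u,v,\sigma')$ has error at most $0.1$ for $\sgn s(x)$. The case $s(x)\le-1$ is the same with $u$ and $v$ exchanged. One more round reduces the error to at most $0.03$. The total cost is at most
\[
3\kappa^2(2C'S+CS/B)=6\kappa^2C'S+CS/2,
\]
which is at most $CS$ for $C=12\kappa^2C'$.
\end{proof}

\begin{theorem}[Amplification]\label{thm:amp}
There is a constant $C_0$ such that for all $s\in\K_S$ and $\delta\in(0,1/3]$, some $a\in\A_{C_0S}$ has $a\sgn s\ge\delta$ wherever $|s|\ge\delta$.
\end{theorem}
\begin{proof}
Take $\psi$ and $\sigma$ from the last two lemmas. Put $\lambda=\delta/30$ and $a_0=(1-\lambda)\psi+\lambda\sigma$. Where $\delta\le|s|\le1$, we have $a_0\sgn s\ge(1-\lambda)\delta/10-\lambda\ge\delta/40$. Where $|s|\ge1$, we have $a_0\sgn s\ge0.9\lambda\ge\delta/40$. Eleven rounds finish the proof, since $(13/9)^{11}>40$.
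\end{proof}

\section{The hard distributions}\label{sec:hard}

Both proofs in this section apply to any model of exponent $\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:anchor}]
Let $T=\M_{\dot\delta}(f)\ge1$, and let $S\ge0$ be the largest integer with $C_0S<T$. No $s\in\K_S$ has $fs>\delta$ everywhere, since Theorem~\ref{thm:amp} would then give worst-case bias $\delta$ at cost below $T$. Lemma~\ref{lem:minimax}, applied to $\{fs-\delta:s\in\K_S\}$, gives $\mu$ satisfying \eqref{eq:dual} with $\theta=\delta$.

If $t\ge1$ and $2C_0t<T$, then $t\le S$ and $2S\ge S+1\ge T/C_0$. Algorithms of cost $0$ have bias $0$ against $\mu$. Thus
\begin{equation}\label{eq:biasform}
\E_\mu[fa]\le\delta\,(2C_0t/T)^{1/\alpha}\qquad\text{whenever }a\in\A_t\text{ and }2C_0t<T.
\end{equation}
So bias $\gamma$ against $\mu$ requires cost at least $\min\{1,\gamma/\delta\}^\alpha\,T/(2C_0)$.
\end{proof}

For Theorem~\ref{thm:error} we first treat one error level. We allow the bound on the bias to lose a power of $1/\epsilon$, which the weights of a mixture will absorb.

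\begin{lemma}\label{lem:oneerror}
There is a constant $C_1$ such that for every $\epsilon\in(0,1/4]$ some distribution $\mu_\epsilon$ has the following properties.
\begin{enumerate}
\item[(i)] Every algorithm of cost less than $\M_\epsilon(f)/C_1$ has error at least $\epsilon/4$ against $\mu_\epsilon$.
\item[(ii)] Every algorithm of cost $t$ has bias $O\big(\epsilon^{-2}(t/\M(f))^{1/\alpha}\big)$ against $\mu_\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T\ge0$ be an integer, and put $S=\lfloor\epsilon T\rfloor$ and $\eta=\epsilon/4$. Let $V$ be the convex hull of
\[
\{fa-(1-2\eta):a\in\A_T\}\ \cup\ \{\eta fs-1:s\in\K_S\}.
\]
Suppose $V$ contains an everywhere positive function. Absorbing the two mixing weights into $a$ and $s$, we obtain $a\in\A_T$ and $s\in\K_S$ with $f\cdot(a+\eta s)>1-2\eta$. That is,
\begin{equation}\label{eq:slack}
0\le1-fa<\eta\,(2+fs).
\end{equation}
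By Lemmas~\ref{lem:hardsign} and~\ref{lem:rounds}(c), there is an algorithm $u$ of cost $O(S/\eta)=O(T)$ that computes $\sgn(s-3)$ with error at most $\eta$ wherever $|s-3|\ge1$. Let $v$ do the same for $s+3$.

Suppose $f(x)=1$. Then $s(x)>-2$ by \eqref{eq:slack}, so $v$ has error at most $\eta$ for $f(x)$. If $s(x)\ge4$, so does $u$. Otherwise \eqref{eq:slack} shows that $a$ has error at most $3\eta$. The case $f(x)=-1$ is symmetric. Hence $\maj(u,v,a)$ has worst-case error at most $4\eta=\epsilon$. Its cost is at most $C_1T$ for a constant $C_1$.

Now choose the largest $T$ with $C_1T<\M_\epsilon(f)$. Then $V$ contains no everywhere positive function, and Lemma~\ref{lem:minimax} gives $\mu_\epsilon$. The first family in $V$ gives (i). The second gives \eqref{eq:dual} with $\theta=4/\epsilon$. So the bias at cost $t$ is at most $(4/\epsilon)(2t/(S+1))^{1/\alpha}$, a bound that holds trivially for $t>S$. Property (ii) follows from
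\[
S+1\ge\max\{1,\epsilon T\}\ge\epsilon(T+1)/2\ge\epsilon\,\M(f)/(2C_1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:error}]
Put $\mu=\sum_{k\ge2}w_k\,\mu_{2^{-k}}$, where the weights $w_k=7\cdot8^{1-k}$ sum to $1$. Since $\sum_kw_k4^k<\infty$, property (ii) bounds the bias at cost $t$ by $O((t/\M(f))^{1/\alpha})$. This proves the first claim. It also gives $\M^\mu_\epsilon(f)=\Omega(\M_\epsilon(f))$ for $1/256\le\epsilon\le1/3$, where $\M_\epsilon(f)=O(\M(f))$.

For $\epsilon<1/256$, choose $k\ge2$ with $16^{-k-1}<\epsilon\le16^{-k}$. By (i), an algorithm of cost less than $\M_{2^{-k}}(f)/C_1$ has error at least $w_k2^{-k}/4>\epsilon$ against $\mu$. Since $\epsilon>(2^{-k})^6$, Lemma~\ref{lem:rounds}(b) gives $\M_\epsilon(f)=O(\M_{2^{-k}}(f))$. Hence $\M^\mu_\epsilon(f)=\Omega(\M_\epsilon(f))$. The inequality $\M^\mu_\epsilon(f)\le\M_\epsilon(f)$ is trivial.
\end{proof}

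\section{Query and communication complexity}\label{sec:query}

In the communication models the output must be announced, so protocols of cost $0$ ignore the inputs. Convexity and (M) are immediate in every model of this section. It remains to check (P).

\subsection{Randomized algorithms and protocols}

Run the given algorithms independently, obtaining signs $Y_j$. Output a random sign with mean $\frac12\re\prod_jQ_j(Y_j)$. The $Q_j$ are affine, so the expected output is $\frac12\re\prod_jQ_j(a_j)$. Thus both randomized models have exponent $2$.

\subsection{Quantum query complexity}

We use generalized quantum signal processing~\cite[Corollary 5]{MW24}. It states that if a complex polynomial $F$ of degree $d$ has $|F|\le1$ on the unit circle, then $F(W)$ is the top-left block of a circuit with one ancilla qubit. The circuit consists of $d$ controlled applications of the unitary $W$ and $d+1$ gates on the ancilla that depend only on $F$.

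\begin{lemma}\label{lem:qsp}
Let $\ket u$ be a unit vector, let $\Pi=I-2\ket u\bra u$, and let $V_1,\dots,V_m$ be Hermitian unitaries. Let $Q_j$ be as in (P). There is a circuit $U$ with
\[
\bra{0,u}U\ket{0,u}=\textstyle\prod_jQ_j(\bra uV_j\ket u).
\]
It uses $V_j$ at most $3d_j$ times and $\Pi$ at most $3\sum_jd_j$ times, possibly under control. Its other gates are $O(\sum_jd_j)$ ancilla gates that depend only on the $Q_j$.
\end{lemma}
\begin{proof}
For $W=-\Pi V_j$, a direct calculation gives $\frac12(W+W^{-1})\ket u=\bra uV_j\ket u\,\ket u$. Apply the cited result to $z^{d_j}Q_j((z+z^{-1})/2)$, and then apply $W^{-d_j}$. The top-left block maps $\ket u$ to $Q_j(\bra uV_j\ket u)\ket u$. Compose these circuits, using a fresh ancilla for each $j$.
\end{proof}

Let $U_j$ be the unitary of the $j$th query algorithm, and let $Z$ be its output observable. Take $\ket u=\ket0$ and $V_j=U_j^\dagger ZU_j$, so that $\bra uV_j\ket u=a_j(x)$. To control $V_j$ it suffices to control $Z$. The Hadamard test for $U$ then has expected output $\re\prod_jQ_j(a_j)$ and makes at most $6\sum_jd_jt_j$ queries. So quantum query complexity has exponent $1$.

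\subsection{Quantum communication complexity}

The same argument does not apply directly to protocols. Their initial state includes shared randomness and perhaps entanglement, and reflecting about it requires communication.

\begin{proposition}\label{prop:qcc}
Quantum protocols with shared randomness, with or without prior entanglement, satisfy (P) with $\alpha=1$.
\end{proposition}
\begin{proof}
Call a unitary a \emph{step} if it consists of local operations and one round trip of a fixed constant number of qubits. For each value of the shared randomness, a protocol of cost $t$ can be written as $O(t)$ steps followed by a measurement by Alice. Say that a register is \emph{shared} if its basis state $\ket k$ is stored as $\ket k_A\ket k_B$. A step selected by the value of a shared register is again a step.

\emph{The ideal circuit.}
Let $n$ be an integer chosen below. For each $j$, set up $n$ independent runs of the $j$th protocol, each with its own randomness and entanglement. Let $U_{jk}$ and $Z_{jk}$ be the unitary and the output observable of run $k$. Take a shared index register, put $\ket u=n^{-1/2}\sum_k\ket k$, and let
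\[
V_j=\sum_k\ket k\bra k\otimes U_{jk}^\dagger Z_{jk}U_{jk}.
\]
A controlled $V_j$ takes $O(t_j)$ steps. The observables $U_{jk}^\dagger Z_{jk}U_{jk}$ commute, so we may analyze the circuit on their joint eigenspaces. Their eigenvalues $y_{jk}$ are independent signs with means $a_j(x)$, once we average over the shared randomness. On such an eigenspace, $V_j=\operatorname{diag}(y_{j1},\dots,y_{jn})$. The circuit $U$ of Lemma~\ref{lem:qsp} then has amplitude $\prod_jQ_j(\bar y_j)$, where $\bar y_j=\frac1n\sum_ky_{jk}$.

Write $U$ as a list of $N=O(\sum_jd_jt_j)$ instructions, each a step or a possibly controlled reflection $\Pi$ of the index. Pad the list so that $N\ge3\sum_jd_j$. The number $N$ does not depend on $n$, and we set $n=(8N^29^N)^2$.

\emph{One reflection.}
For every square $n$, the Margulis--Gabber--Galil graph on $n$ vertices is generated by four permutations and their inverses. Its nontrivial normalized eigenvalues are at most $5\sqrt2/8$ in modulus~\cite[Theorem 8.2]{HLW06}. Words of length $12$ give a family $(\pi_g)_{g\in G}$ of constant size, with an involution $g\mapsto g^{-1}$ that inverts $\pi_g$. Their average $P$ fixes $\ket u$ and has norm at most $1/4$ on its orthogonal complement.

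Give Alice a coin register $\mathbb C^G$ in the uniform state $\ket+$. The map $Y\ket{k,g}=-\ket{\pi_g(k),g^{-1}}$ is a Hermitian unitary and a single step. Splitting the coin space into $\ket+$ and its complement, write
\[
Y=\begin{pmatrix}-P&B^\dagger\\ B&D\end{pmatrix}.
\]
From $Y^2=I$ we get $B^\dagger B=I-P^2$ and $DB=BP$. Under repeated applications of $Y$, the operator describing a first return of the coin to $\ket+$ at time $r$ is therefore
\[
F_1=-P,\qquad F_r=B^\dagger D^{r-2}B=(I-P^2)P^{r-2}\quad(r\ge2).
\]
Summing on $\ket u$ and on its complement gives
\begin{equation}\label{eq:return}
\sum_rF_r=\Pi,\qquad\sum_r2^r\|F_r\|\le10.
\end{equation}
A controlled $Y$ gives the controlled $\Pi$ with the same bound.

\emph{Running all the instructions.}
Add a shared counter $\ell$. A \emph{tick} first executes instruction $\ell$, with $Y$ in place of $\Pi$, and does nothing if $\ell\notin[1,N]$. It then coherently increments the counter if the coin is $\ket+$. A tick takes two steps.

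Let $U^{(r)}$ be the operator describing passage from counter $1$ to a first arrival at $N+1$ after exactly $r$ ticks. It is the coefficient of $z^r$ when each step in $U$ is multiplied by $z$ and each reflection is replaced by $\sum_hz^hF_h$. By \eqref{eq:return},
\[
\sum_rU^{(r)}=U,\qquad\sum_r2^r\|U^{(r)}\|\le10^N.
\]

Put $R=10N$. Start the counter in the uniform superposition of the values $1-\tau$ with $0\le\tau<R$, and apply $2R$ ticks. (Store the counter modulo $10R$, so it never wraps around.) A branch with delay $\tau$ and running time $r\le2R-\tau$ ends at $N+1+2R-\tau-r$. Consider the state whose counter is uniform on $\{N+1,\dots,N+2R\}$ and whose other registers are as they were initially. Its inner product with the final state is
\[
\frac1{R\sqrt2}\sum_{\tau=0}^{R-1}\ \sum_{r\le2R-\tau}\bra{0,u}U^{(r)}\ket{0,u}
=\frac1{\sqrt2}\sum_rw_r\bra{0,u}U^{(r)}\ket{0,u}.
\]
Here $0\le w_r\le1$, and $w_r=1$ for $r\le R$. So this number is within $2^{-R}10^N\le9^{-N}/8$ of $2^{-1/2}\prod_jQ_j(\bar y_j)$.

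A Hadamard test with a shared control qubit has the real part of this number as its expected output. Alice prepares the shared registers by sending $O(\log n+\log R)=O(N)$ qubits. At the end Bob returns his half of the control. The total communication is $O(N)$.

\emph{Cancelling the error.}
Each $U^{(r)}$ has degree at most $3d_j$ in the variables $y_{j1},\dots,y_{jn}$. Average the output over independent signs $y_{jk}$ with arbitrary means $\xi_j\in[-1,1]$. The result is a real polynomial $q(\xi)$ of degree at most $3d_j$ in $\xi_j$, and our protocol has expected output $q(a_1,\dots,a_m)$.

Markov's inequality for polynomials gives $|Q_j'|\le d_j^2$ on $[-1,1]$, and $\E|\bar y_j-\xi_j|\le n^{-1/2}$. Hence on $[-1,1]^m$ the polynomial $\Delta(\xi)=2^{-1/2}\re\prod_jQ_j(\xi_j)-q(\xi)$ satisfies
\[
|\Delta|\le9^{-N}/8+N^2n^{-1/2}=9^{-N}/4.
\]
By Lemma~\ref{lem:coef}, the absolute coefficients of $4\Delta$ sum to at most $1$. Each of its monomials in $a_1,\dots,a_m$ is an expected product of outputs of independent runs, of total cost $O(\sum_jd_jt_j)$. So $4\Delta(a)$ is the expected output of a protocol of that cost. Finally,
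\[
\tfrac45\,q(a)+\tfrac15\cdot4\Delta(a)=\tfrac4{5\sqrt2}\re\textstyle\prod_jQ_j(a_j).
\]
Since $4/(5\sqrt2)>1/2$, mixing with a fair guess gives (P).
\end{proof}

\section{Approximate degree and logrank}\label{sec:poly}

For approximate degree, $\A_t$ consists of the restrictions to $X$ of polynomials of degree at most $t$ that are bounded by $1$ on all input strings. Over a larger alphabet, the variables are indicators of symbols. Properties (M) and (P) hold with $\alpha=\kappa=1$, by composition.

For a partial sign matrix $F$ on $\mathcal X\times\mathcal Y$ and $t\ge1$, let $\A_t$ consist of the restrictions of real matrices $A$ with $\|A\|_\infty\le1$ and $\gamma_2(A)\le2^t$. The norm $\gamma_2$ is submultiplicative under entrywise products and equals $1$ on the all-ones matrix~\cite{LSS08}. The matrix in (M) therefore has norm at most $2^{1+t_1+t_2+t_3}$. By Lemma~\ref{lem:coef}, the matrix in (P) has norm at most $\prod_j(9\cdot2^{t_j})^{d_j}$. Both have entries in $[-1,1]$, so this model has exponent $1$, with $\kappa=5$.

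Let $\widetilde{\rank}(F)$ be the least rank of a matrix with entries in $[-1,1]$ and worst-case bias at least $1/3$ for $F$. The following has the same hypothesis as the logrank theorem of~\cite{BB20}.

\begin{corollary}\label{cor:rank}
Suppose $\log\widetilde{\rank}(F)\ge C\log\log|\mathcal X\times\mathcal Y|$ for a sufficiently large universal $C$. There is a distribution $\mu$ such that every nonzero matrix $A$ with entries in $[-1,1]$ satisfies
\[
\E_\mu[FA]=O\left(\frac{1+\log\rank A}{\log\widetilde{\rank}(F)}\right).
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:anchor} with $\delta=1/3$ to the $\gamma_2$ model. We have $\gamma_2(A)\le\sqrt{\rank A}$. By~\cite{LS09} (see~\cite[Section 6.2]{BB20}), $\log\widetilde{\rank}(F)=O(\M(F)+\log\log|\mathcal X\times\mathcal Y|)$. The hypothesis thus gives $\M(F)=\Omega(\log\widetilde{\rank}(F))$.
\end{proof}

\section{Circuit complexity}\label{sec:circuits}

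\subsection{General circuits}

Let $\A_t$ be the convex hull of the circuits with at most $t$ gates, where a non-constant circuit is charged at least one gate. Fan-in may be bounded or unbounded, since we add only gates of fan-in at most two. Property (M) is immediate. We use the fact that $m$ bits can be counted with $O(m)$ gates in depth $O(\log 2m)$~\cite{Weg87}.

\begin{proposition}
Circuit size satisfies (P) with $\alpha=2$.
\end{proposition}
\begin{proof}
Let $r$ be a power of two with $4\sqrt m\le r<8\sqrt m$, and put $\zeta=e^{2\pi i/r}$. The convex hull of the powers of $\zeta$ contains the disc of radius $\cos(\pi/r)$ about $0$. So we can hardwire independent random exponents $k_j(1),k_j(-1)\in\mathbb Z_r$ with $\E\zeta^{k_j(y)}=\cos(\pi/r)Q_j(y)$.

Sample the given circuits independently, with outputs $Y_j$, and compute $k=\sum_jk_j(Y_j)\bmod r$. To do so, group the indices $j$ by the value of $k_j(1)-k_j(-1)$ and count the positive outputs in each group. Then perform $O(r)$ arithmetic operations modulo $r$. This takes $O(m+r\log^2r)=O(m)$ gates.

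Output entry $k$ of a hardwired random table of signs whose $k$th entry has mean $\re\zeta^k$. This takes $O(r\log r)$ gates. The expected output is $\cos(\pi/r)^m\re\prod_jQ_j(a_j)$, and $\cos(\pi/r)^m\ge1-\pi^2/32>1/2$.
\end{proof}

In~\cite{BB20} a randomized circuit is charged its expected size. Our bias bound $O(\sqrt{t/\M(f)})$ is concave in $t$, so by Jensen's inequality \eqref{eq:BB} holds under that convention too.

\subsection{Circuits with bounded depth}

\begin{proposition}\label{prop:depth}
Fix $d\ge1$ and a sufficiently large universal constant $C$. For threshold circuits, let $M'$ be the least size of a bounded-error randomized circuit for $f$ of depth $d+1$. For fan-in two, let $M'$ be the least $T$ for which such a circuit exists with size at most $T$ and depth at most $d+C\log2T$. In either case there is a distribution against which every circuit of depth $d$ and size $t$ has bias $O(\sqrt{t/M'})$.
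\end{proposition}
\begin{proof}
Define $\K_S$ using circuits of depth $d$ and $\alpha=2$. Suppose $s\in\K_S$ has $fs>1$ everywhere; then $S\ge1$. Lemma~\ref{lem:split} uses only convexity, and it gives an unbiased estimator $Z=c+\sum_jq_jY_j$ of $s$. This estimator has variance at most $1/10$ and uses circuits of total size at most $44S$. By Chebyshev's inequality, $fZ>1/4$ with probability more than $2/3$.

Round $c$ and the $q_j$ to multiples of $1/(200S)$, which changes $Z$ by less than $1/4$. We have $q_j\le1$, and $|c|\le\sum_jq_j$ because $s$ takes both signs. So the sign of the rounded sum is one threshold gate with integer weights polynomial in $S$. There are only $O(\log2S)$ distinct weights. Counting within each weight class therefore computes this gate with $O(S)$ gates of fan-in two in depth $O(\log2S)$.

In both cases $M'\le C_2S$ for a constant $C_2$. Take the largest $S$ with $C_2S<M'$. Lemma~\ref{lem:minimax} gives \eqref{eq:dual} with $\theta=1$, which proves the claim for $t\le S$. For $t>S$ it is trivial.
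\end{proof}

\section{Optimality}\label{sec:opt}

We now prove Theorem~\ref{thm:char}. In its three models the sets $\A_t$ are compact. An algorithm of cost $t$ is a polynomial of degree at most $2t$, bounded by $1$ on all strings~\cite{BBC+01}. Ordinary majority voting gives $\M_\epsilon(f)=O(M\log(1/\epsilon))$. For $1\le S\le M$ write $b_S=\beta_f(S-1)$, so that $0\le b_S<1/3$.

\begin{proof}[Proof of Theorem~\ref{thm:char}(a)]
Since $\beta_f^\mu(t)$ is convex in $\mu$, it suffices to treat the generators of $\mathcal L_f$. For $b_S<\delta\le1/3$ we have $\M_{\dot\delta}(f)\ge S$. Let $\delta$ decrease to $b_S$ in \eqref{eq:biasform} and take a limit point of the distributions. This handles $\Lambda_S$.

For $\Lambda_*$ use Theorem~\ref{thm:error}. Its first bound handles $Ct<M$. For $Ct\ge M$, either $\beta^\mu_f(t)\le1/3\le\beta_f(Ct)$, or its second bound gives $\beta_f^\mu(t)\le\beta_f(Ct)$.
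\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}(b)]
Let $h_S$ be parity on $S$ bits, and let $h_*=f$. Put $\eta_S=b_SS^{-1/\alpha}$ and $\eta_*=M^{-1/\alpha}/8$. An input to $g$ has three parts: a symbol $\ell\in\{1,\dots,M,*\}$, an input $v$ to $h_\ell$ padded to a fixed length, and a hint $z\in\{\pm1\}^N$. Here $N$ is even and sufficiently large. Writing $\bar z$ for the mean of $z$, define
\[
g(\ell,v,z)=h_\ell(v)\qquad\text{under the promise}\qquad h_\ell(v)\,\bar z\ge\eta_\ell.
\]
Reading $\ell$ costs $1$, so for upper bounds we may treat each branch separately.

\emph{Algorithms against any distribution.}
We have $\bar z\in\A_1$, so $t^{1/\alpha}\bar z\in\K_t$ for $t\ge1$. By Theorem~\ref{thm:amp},
\begin{equation}\label{eq:hint}
\text{on branch $\ell$, cost $O(t)$ achieves worst-case bias }\min\{1/3,\ \eta_\ell t^{1/\alpha}\}.
\end{equation}
Branch $S$ can also be solved exactly at cost $S$, and branch $*$ can use any algorithm for $f$. So one algorithm of cost $O(t)$ has bias at least $\Lambda_\ell(t)$ on each branch $\ell$. Given $\nu$, take $\Lambda=\sum_\ell\nu(\ell)\Lambda_\ell$, where $\nu(\ell)$ is the probability of branch $\ell$. It remains to compare the worst-case complexities of $f$ and $g$.

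\emph{The upper bound on $\M_\epsilon(g)$.}
Let $T=\M_\epsilon(f)$. Branch $*$ and the branches $S\le C_0T$ cost $O(T)$. These are all the branches if $\epsilon\le1/3$. Otherwise write $\epsilon=\dot\delta$, and let $S>C_0T$. Put $k=\lfloor(S-1)/(C_0T)\rfloor\ge S/(2C_0T)$. If $a\in\A_T$ has worst-case bias at least $\delta$ for $f$, then $k^{1/\alpha}a\in\K_{kT}$. Theorem~\ref{thm:amp} and $b_S<1/3$ give $b_S\ge k^{1/\alpha}\delta$. Hence $\eta_S(2C_0T)^{1/\alpha}\ge\delta$, and \eqref{eq:hint} solves branch $S$ at cost $O(T)$.

\emph{The lower bound at bias $\delta\le1/3$.}
Let $S=\M_{\dot\delta}(f)$, so that $b_S<\delta$. Suppose $a$ has cost $t<S/2$ and worst-case bias at least $\delta$ on branch $S$; necessarily $t\ge1$. Its degree is less than $S$, so its average over strings $v$ of a given parity does not depend on that parity. If $\eta_S=0$, a hint with $\bar z=0$ gives a contradiction.

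Otherwise let $q(y)$ be the mean of $a$ when $v$ is uniform and the bits of $z$ are independent with mean $y$. For large $N$, at $y=\pm2\eta_S$ and with the matching parity, the promise fails with probability at most $\eta_S$. Thus
\[
2\delta-4\eta_S\le q(2\eta_S)-q(-2\eta_S)=O(\eta_St^{1/\alpha}).
\]
For $\alpha=1$, the last bound follows from Bernstein's inequality $|q'(y)|\le2t/\sqrt{1-y^2}$ and $2\eta_S\le2/3$. For decision trees it follows from Pinsker's inequality, since each query contributes relative entropy $O(\eta_S^2)$. We conclude that $\delta=O(\delta(t/S)^{1/\alpha})$, so $t=\Omega(S)$.

\emph{The lower bound at small error.}
The previous case covers $\epsilon\in[\epsilon_0,1/3]$ for any universal constant $\epsilon_0>0$. Also, $\M_\epsilon(f)$ is constant on some interval $(0,\epsilon_1]$. So it suffices to treat $\epsilon_1\le\epsilon\le\epsilon_0$.

Suppose an algorithm of cost $t$ has error at most $\epsilon$ on branch $*$. Fix $v\in X$. Let $p(y)\in[0,1]$ be its error for $f(v)$ when the bits of $z$ are independent with mean $f(v)y$. For $N$ large in terms of $\epsilon_1$ and $\eta_*$, we have $p\le2\epsilon$ on $[2\eta_*,1]$. We claim that for a universal $\omega>0$,
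\begin{equation}\label{eq:nohint}
p(0)\le(2\epsilon)^\omega\exp(O(t/M)).
\end{equation}
For decision trees, Cauchy--Schwarz applied to the likelihood ratio of $t$ bits gives $p(0)^2\le p(2\eta_*)(1-4\eta_*^2)^{-t}$, which proves the claim.

For $\alpha=1$, the polynomial $p$ has degree at most $2t$ and is bounded by $1$ on $[-1,1]$. The Bernstein--Walsh inequality~\cite{Ran95} gives, for complex $y$,
\[
|p(y)|\le\big(|y|+\sqrt{1+|y|^2}\big)^{2t}\le e^{2t|y|}.
\]
Consider the disc $|y|<4\eta_*$ with the slit $[2\eta_*,4\eta_*)$ removed. Let $\omega>0$ be the harmonic measure of the slit seen from $0$, which by scaling does not depend on $\eta_*$. Subharmonicity of $\ln|p|$ gives $\ln p(0)\le\omega\ln(2\epsilon)+8\eta_*t$. This proves \eqref{eq:nohint}.

Replacing the hint by fair bits therefore gives an algorithm for $f$ of cost $t$, with worst-case error bounded by \eqref{eq:nohint}. Let $c>0$ be a sufficiently small universal constant. If $t\ge cM\log(1/\epsilon)$, then $t=\Omega(\M_\epsilon(f))$. Otherwise, for small enough $\epsilon_0$, the new error is at most $\epsilon^{\omega/2}\le1/3$. Lemma~\ref{lem:rounds}(b) then gives $\M_\epsilon(f)=O(t)$.
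\end{proof}

\end{document}
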